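\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Flexibility of flag structures]{Flexibility of geometric structures modelled on real flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed manifolds locally modelled on the variety of complete flags of $\R^n$, the closed orbit of the split real form of $\SL_n(\C)$. For every $n \ge 4$ and every finitely presented group $\Gamma$, we construct such a manifold with fundamental group $\Gamma \times \Z$ and cyclic holonomy. For $n = 3$ we show that the contact structure underlying a flag structure can be overtwisted, and that branching of odd order along attracting leaves can be removed without changing the manifold or the holonomy.
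\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Flag structures} Let $X_n$ be the variety of complete flags of $\R^n$. A \emph{flag structure} on a manifold is an atlas with values in $X_n$ whose transition maps are locally in $\PGL_n(\R)$. Which closed manifolds have one?

Falbel, Maculan and Sarfatti \cite{FMS} study configurations of flags in closed orbits of real forms with this kind of question in mind. A decoration of a triangulation by such flags gives a representation in the real form, and the representation is sometimes the holonomy of a structure modelled on the closed orbit. For $n = 3$, examples and constructions are due to Barbot \cite{Barbot}, Falbel and Santos Thebaldi \cite{FS}, and Falbel and Mion-Mouton \cite{FMM}. For general $n$, the main source of closed examples is the theory of domains of discontinuity \cite{GW, KLP, ST}.

In real rank one, a small holonomy group determines the topology. A closed conformally flat or spherical CR manifold with cyclic holonomy is finitely covered by a sphere, a nilmanifold or a Hopf manifold \cite{Goldman83, Miner}. Arbitrary finitely presented groups do appear as free factors for conformally flat $4$-manifolds \cite{Kapovich}, but only at the cost of a large holonomy group. We show that for flags the situation is entirely different, already when the holonomy is generated by one diagonal matrix.

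\subsection{The role of the space of orbits} A regular diagonal matrix is the time-one map of a gradient-like flow on $X_n$. The non-constant orbits of this flow form a manifold $\O$, which is not Hausdorff. Any closed manifold $\Sigma$ with a local diffeomorphism to $\O$ gives a flag structure on $\Sigma \times S^1$.

Cooper and Goldman \cite{CG} used orbit spaces of this type in projective geometry, where there are so few such $\Sigma$ that one obtains a non-existence theorem; see also Benoist \cite{Benoist}. The domains of \cite{KLP, ST}, and the cyclic examples of \cite{FMM}, come from subcomplexes of the Bruhat decomposition of $X_n$ or of a finite cover. Here we use complexes that are only immersed in the Bruhat decomposition, and for $n = 3$ also branched ones. This freedom is the source of all the results below.

\subsection{Statement of the results}

\subsubsection{Flags in $\R^n$ for $n \ge 4$}

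\begin{theorem} \label{Thm:Groups} Let $n \ge 4$, let $\gamma \in \PGL_n(\R)$ have $n$ distinct positive eigenvalues, and let $\Gamma$ be a finitely presented group. There is a closed connected manifold $\Sigma$ with $\pi_1(\Sigma) \simeq \Gamma$ such that $\Sigma \times S^1$ has a flag structure modelled on $X_n$ with holonomy group $\langle \gamma \rangle$.
\end{theorem}

For instance, there are closed $6$-manifolds modelled on the flags of $\R^4$ whose fundamental group is not residually finite, or has unsolvable word problem. The bound $n \ge 4$ is sharp, since $X_3$ has dimension $3$.

\subsubsection{Flags in $\R^3$} A flag structure on a $3$-manifold has two foliations by curves: along one the line of the flag is fixed, and along the other its plane is fixed. Their tangent lines span a contact structure. On $X_3$ it is covered by the standard contact structure of $S^3$. Hence it is tight on every quotient of an open subset of $X_3$.

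Call a closed leaf of one of the two foliations \emph{attracting} if it is modelled on an orbit of a regular diagonal flow that runs along a leaf into the attracting flag (Definition \ref{Def:Attracting}). The next result is a flat version of the Lutz twist.

\begin{theorem} \label{Thm:Lutz} Let $M$ be a $3$-manifold with a flag structure that has an attracting leaf $L$. Then $M$ has another flag structure, with the same holonomy and equal to the first outside any prescribed neighbourhood of $L$, whose contact structure is overtwisted.
\end{theorem}

\begin{corollary} \label{Cor:Examples} The following manifolds have flag structures with overtwisted contact structure:
\begin{enumerate}
\item $\Sigma_g \times S^1$, where $\Sigma_g$ is the closed orientable surface of genus $g \ge 0$;
\item the projectivized tangent bundle of $\Sigma_g$, for $g \ge 2$.
\end{enumerate}
\end{corollary}

A geometric structure pulled back by a branched covering is normally singular along the branch locus. Along attracting leaves the singularity can be removed. Say that a covering branched along attracting leaves is \emph{untwisted} if, near each branch curve, it has the form $(z, s) \mapsto (z^k, s^l)$ in the product coordinates $U \times S^1$ of Definition \ref{Def:Attracting}.

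\begin{theorem} \label{Thm:Branched} Let $M$ be a $3$-manifold with a flag structure of holonomy $\rho$. Let $\pi \colon M' \to M$ be an untwisted covering branched along finitely many attracting leaves, with all branching indices $k$ odd. Then $M'$ has an unbranched flag structure with holonomy $\rho \circ \pi_\ast$.
\end{theorem}

These results fall short of deciding which closed $3$-manifolds have a flag structure, the problem raised in \cite{FMM}. In particular, they do not address hyperbolic manifolds or non-trivial connected sums.

\subsection{Organization of the paper} Section \ref{Sec:Conventions} collects facts on the diagonal flow and on convex surfaces. In Section \ref{Sec:Transversals} we build manifolds over $\O$ by surgery. Theorem \ref{Thm:Groups} is proved in Section \ref{Sec:Groups}, Theorem \ref{Thm:Branched} in Section \ref{Sec:Branching}, and Theorem \ref{Thm:Lutz} and its corollary in Section \ref{Sec:Overtwisted}.

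\section{Conventions and reminders} \label{Sec:Conventions}

\subsection{The diagonal flow} Write $X = X_n$ and $d = \dim X = n(n-1)/2$. Fix $\lambda_1 > \cdots > \lambda_n$, put $a_t = \diag(e^{\lambda_1 t}, \dots, e^{\lambda_n t})$, and let $v$ be the vector field on $X$ that generates this flow. Every $\gamma$ as in Theorem \ref{Thm:Groups} is conjugate to such an $a_1$.

Let $F^0$ be the standard flag. Let $B$ be the group of upper triangular matrices and $N^-$ the group of lower unitriangular ones. The zeros of $v$ are the coordinate flags $wF^0$, for $w \in \mathfrak{S}_n$. The invariant chart $wN^-F^0$ identifies the flow with a linear flow
\begin{equation} \label{Eq:Linear}
(u, u') \longmapsto (e^{tA}u, e^{-tA'}u'), \qquad (u, u') \in \R^k \times \R^{d-k}.
\end{equation}
Here $A, A'$ are diagonal with positive entries and $k$ is the length of $w$. The unstable manifold $\R^k \times 0$ is the Bruhat cell $BwF^0$ (see \cite{DKV}). In particular $F^0$ is the only sink.

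For a flag $F$, let $\omega_j$ be a Pl\"ucker vector of its $j$-dimensional subspace, and set
$$ f(F) = \frac{d}{dt}\Big|_{t=0} \sum_{j} \log \| a_t \omega_j \| .$$
Each summand is convex in $t$, with positive second derivative unless the subspace is invariant. So $df(v) > 0$ wherever $v \neq 0$.

Let $\O$ be the set of non-constant orbits. A level set of $f$ meets each such orbit at most once, and transversally. The level sets are therefore charts for a structure of non-Hausdorff $(d-1)$-manifold on $\O$, and $X \smallsetminus \{v = 0\} \to \O$ is a principal $\R$-bundle.

The orbits converging to $F^0$ form an open subset $S \subset \O$ diffeomorphic to a sphere. We call it the \emph{sink sphere}.

\subsection{Bruhat cells of dimension one and two} \label{Par:Cells} For $1 \le i \le n-1$, let $s_i$ be the transposition $(i, i+1)$, and let $R_i(\theta)$ be the rotation of angle $\pi\theta$ in the plane $\langle e_i, e_{i+1} \rangle$.

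The closure of the cell $Bs_iF^0$ is the loop $x_i \colon \theta \mapsto R_i(\theta)F^0$, $\theta \in [0,1]$. It contains two non-constant orbits. They are points of $S$, which we call \emph{special} and \emph{opposite} to each other. We write $-p$ for the special point opposite to $p$.

For $i \neq j$, the map
$$ \R^2 \longrightarrow X, \qquad (\theta, \theta') \longmapsto R_i(\theta)R_j(\theta')F^0 $$
is a covering onto a closed embedded surface. Indeed, the $i$-th subspace of the image flag determines $\theta$ modulo $1$, and the $j$-th then determines $\theta'$ modulo $1$. The surface is the closure of the cell $Bs_is_jF^0$, and the open unit square maps diffeomorphically onto this cell.

The matrix $R_i(1)$ is diagonal. It conjugates $R_j(\theta')$ to $R_j(-\theta')$ if $|i-j| = 1$, and commutes with it otherwise. Up to inversion and cyclic permutation, the boundary of the square therefore reads
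\begin{equation} \label{Eq:Relators}
x_i x_j x_i^{-1} x_j \quad \textup{if } |i-j| = 1, \qquad\qquad x_i x_j x_i^{-1} x_j^{-1} \quad \textup{if } |i-j| \ge 2.
\end{equation}
Note that for $|i-j| = 1$ there are two different cells, one for $(i,j)$ and one for $(j,i)$.

The flow lifts to the closed square. It has a source in the interior, a saddle on each side and a sink at each vertex. The non-constant orbits in the open square thus form a circle $c \subset \O$. Four of them converge to the four saddles. The others form four open arcs in $S$, one for each corner of the square. The endpoints of such an arc are the two special points given by the half-edges of the corner. Arcs coming from different corners, of the same cell or of different cells, are disjoint. None of the open arcs contains a special point.

\subsection{Convex surfaces} Let $\xi$ be a cooriented contact structure on a $3$-manifold and $v$ a contact vector field. Let $\Sigma$ be a compact oriented surface transverse to $v$, with empty or Legendrian boundary. The \emph{dividing set} $\{ v \in \xi \} \cap \Sigma$ is a $1$-dimensional submanifold. It separates the regions $\Sigma_+$ and $\Sigma_-$ on which $v$ points to the positive and to the negative side of $\xi$. We use two facts due to Giroux; see \cite{Giroux91, Giroux01} and \cite[Section 3]{Honda}.

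\begin{enumerate}
\item[(G1)] If $\Sigma$ is closed, then $\langle e(\xi), [\Sigma] \rangle = \chi(\Sigma_+) - \chi(\Sigma_-)$.
\item[(G2)] If $\Sigma$ is not a sphere and its dividing set contains a closed curve that is contractible in $\Sigma$, then every neighbourhood of $\Sigma$ is overtwisted.
\end{enumerate}

\section{Transversals} \label{Sec:Transversals}

\subsection{Suspension}

\begin{definition} A \emph{transversal} is a Hausdorff manifold $\Sigma$ together with a local diffeomorphism $\phi \colon \Sigma \to \O$.
\end{definition}

\begin{proposition} \label{Prop:Suspension} If $\Sigma$ is a transversal, then $\Sigma \times S^1$ has a flag structure whose holonomy is trivial on $\pi_1(\Sigma)$ and sends the circle to $a_1$.
\end{proposition}

\begin{proof} A principal $\R$-bundle over $\Sigma$ is trivial, so $\phi$ lifts to a smooth map $s \colon \Sigma \to X$. The map $(\sigma, t) \mapsto a_t s(\sigma)$ is a local diffeomorphism $\Sigma \times \R \to X$. It intertwines the translation $t \mapsto t+1$ with $a_1$.
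\end{proof}

We call this flag manifold the \emph{suspension} of $\Sigma$. Changing $s$ changes it by an isomorphism that preserves each circle $\{\sigma\} \times S^1$.

\subsection{Surgery} Consider a zero of $v$ with $0 < k < d$ in \eqref{Eq:Linear}. The orbits in its unstable manifold form a $(k-1)$-sphere in $\O$, its \emph{attaching sphere}. The orbits in its stable manifold form a $(d-k-1)$-sphere, its \emph{belt sphere}.

\begin{lemma} \label{Lem:Surgery} Let $\Sigma$ be a transversal, and let $\sigma \subset \Sigma$ be a sphere that $\phi$ maps homeomorphically onto the attaching sphere. Then there is a transversal $\Sigma'$ which is the union of $\Sigma \smallsetminus \sigma$ and a copy of the belt sphere. It is homeomorphic to the result of a surgery on $\sigma$.
\end{lemma}

\begin{proof} In the chart \eqref{Eq:Linear}, the cylinders $P = \{ |u| = 1 \}$ and $Q = \{ |u'| = 1 \}$ are open subsets of $\O$. For unit vectors $u, u'$ and $T > 0$, the points
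$$ (u, e^{-TA'}u') \in P \qquad \textup{and} \qquad (e^{-TA}u, u') \in Q $$
lie on the same orbit. Fix a large $T_0$. The triples $(u, u', T)$ with $T > T_0$ parametrize an open set $V \subset \O$.

Adding the attaching sphere to $V$ gives an open set $P' \subset P$, homeomorphic to $S^{k-1} \times \mathring{D}^{d-k}$. This amounts to allowing $T = \infty$ and forgetting $u'$ there. Adding the belt sphere instead gives an open set $Q' \subset Q$, homeomorphic to $\mathring{D}^k \times S^{d-k-1}$. This amounts to allowing $T = \infty$ and forgetting $u$.

For $T_0$ large, $\phi$ identifies a neighbourhood of $\sigma$ with $P'$. Glue $Q'$ to $\Sigma \smallsetminus \sigma$ along $V$. By the description above, the result is the surgered manifold, and in particular it is Hausdorff. The map $\phi$ extends by the inclusion of $Q'$.
\end{proof}

For $k = 1$ the attaching sphere is a pair of opposite special points, and the surgery joins them by a tube. For $k = 2$ it is one of the circles $c$ of Section \ref{Par:Cells}.

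\subsection{Square complexes}

\begin{definition} Let $Y$ be a finite square complex whose edges are oriented and labelled by $x_1, \dots, x_{n-1}$. We say that $Y$ is \emph{admissible} if:
\begin{enumerate}
\item the boundary of each square reads one of the words \eqref{Eq:Relators}, up to inversion and cyclic permutation;
\item at each vertex, no two half-edges have the same label and the same direction (incoming or outgoing);
\item at each vertex, no two corners of squares are bounded by the same pair of half-edges.
\end{enumerate}
\end{definition}

By (1) we may identify each square of $Y$ with the square of a Bruhat cell, compatibly with the labels. We fix such identifications.

\begin{proposition} \label{Prop:Squares} Let $Y$ be a connected admissible complex.
\begin{enumerate}
\item There is a closed transversal $\Sigma_1$ obtained from copies $S_y$ of $S$, one for each vertex $y$, by adding a tube for each edge.
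\item For each square $q$ there is a circle $c_q \subset \Sigma_1$, mapped homeomorphically onto the attaching circle of the corresponding cell, which runs through the spheres and tubes in the order given by $\partial q$. These circles are pairwise disjoint.
\item If $n \ge 4$, surgery on all the $c_q$ gives a closed connected transversal $\Sigma_Y$ with $\pi_1(\Sigma_Y) \simeq \pi_1(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof} (1) A half-edge at $y$ determines a special point of $S_y$. By condition (2), different half-edges determine different points. The two ends of an edge give opposite special points, so Lemma \ref{Lem:Surgery} applies to all edges at once.

(2) Let $c \subset \O$ be the circle of orbits in the interior of $q$. If an orbit converges to a vertex $y$ of $q$, send it to the corresponding point of $S_y$. If it converges to the saddle of a side $e$, send it to the corresponding point of the belt sphere in the tube of $e$.

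This defines a lift of $c$ to $\Sigma_1$. It is continuous at the four exceptional orbits. Indeed, nearby orbits pass close to the saddle and then follow one of the two halves of $e$, and this is exactly how the tube is glued to the spheres at the ends of $e$.

By condition (3), different corners at $y$ correspond to different corners of Bruhat cells, so they give disjoint arcs in $S_y$. If two sides lying on an edge $e$ gave the same point of its belt sphere, they would correspond to the same side of the same Bruhat cell. The adjacent corners at an end of $e$ would then contradict (3). So the circles are disjoint.

(3) The spheres have dimension $d - 1 \ge 5$. Hence $\pi_1(\Sigma_1)$ is the fundamental group of the $1$-skeleton of $Y$, and $c_q$ represents $\partial q$. In this dimension, surgery on a circle divides the fundamental group by the normal closure of that circle.
\end{proof}

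\section{Fundamental groups} \label{Sec:Groups}

By Propositions \ref{Prop:Suspension} and \ref{Prop:Squares}, Theorem \ref{Thm:Groups} follows from the next statement.

\begin{proposition} \label{Prop:Universal} Every finitely presented group is the fundamental group of a connected admissible complex that uses only the labels $x_1, x_2, x_3$.
\end{proposition}

Write $a, b, c$ for $x_1, x_2, x_3$ in this section. We use four of the words \eqref{Eq:Relators}:
$$ aca^{-1}c^{-1}, \qquad bab^{-1}a, \qquad bcb^{-1}c, \qquad aba^{-1}b .$$
The first tiles a plane. The next two let us erect a wall over a curve of that plane, either above or below it. The last lets the wall pass from one side of the plane to the other, so that the walls over two crossing curves can avoid each other.

\begin{lemma} \label{Lem:Curves} Every finitely presented group is the quotient of the fundamental group of a disc with holes by the normal closure of finitely many simple closed curves, which are allowed to cross one another.
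\end{lemma}

\begin{proof} Start with a presentation with generators $g_i$. Add generators $\bar g_i$ and relators $g_i \bar g_i$. For each letter of each original relator, add a new generator $h$. If the letter is $g_i$, add the relator $\bar g_i h$; if it is $g_i^{-1}$, add the relator $g_i h$. Finally, replace each original relator by the product of the generators $h$ attached to its letters. This presents the same group.

List the $g_i$ first, then the $\bar g_i$, then the $h$ in order of appearance. Every relator is now a product of distinct generators in increasing order. Take a disc with one hole for each generator, with the standard system of loops. Such a product is represented by the boundary of a neighbourhood of the corresponding holes and of the arcs joining them to the base point. That boundary is a simple closed curve.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Universal}] Let $P$ and $\gamma_1, \dots, \gamma_m$ be the disc with holes and the curves given by Lemma \ref{Lem:Curves}.

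\smallskip \emph{The plane.} Label the horizontal edges of the grid $\Z^2$ by $a$ and the vertical edges by $c$, oriented rightwards and upwards. After an isotopy and a dilation, we may assume the following. The region $P$ is a union of grid squares, and each $\gamma_j$ is a simple closed edge path in its interior. The curves meet only at isolated vertices, where one passes straight vertically and one other passes straight horizontally.

Dilate once more, by a factor $5$. At each crossing, placed at $(0,0)$, replace the part of the vertical strand between $(0,-1)$ and $(0,1)$ by the \emph{bump}
$$ (0,-1), \ (1,-1), \ (1,0), \ (1,1), \ (0,1). $$
Give each vertex $u$ of $\gamma_j$ a sign $\epsilon_j(u)$. It is $-1$ at the three middle vertices of each bump of $\gamma_j$, and $+1$ elsewhere. Two properties follow.
\begin{itemize}
\item At a crossing, the two curves have opposite signs.
\item The sign changes exactly along the two horizontal edges of each bump.
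\end{itemize}

\smallskip \emph{The walls.} For each vertex $u$ of $\gamma_j$, add a new vertex $u^j$ and an edge that reads $b^{\epsilon_j(u)}$ from $u$ to $u^j$. Now consider an edge of $\gamma_j$ from $u$ to $u'$ that reads $w \in \{ a^{\pm 1}, c^{\pm 1} \}$, and put $\epsilon = \epsilon_j(u)$.
\begin{itemize}
\item If $\epsilon_j(u') = \epsilon$, add an edge reading $w^{-1}$ from $u^j$ to $u'^j$. The resulting $4$-cycle reads $w b^{\epsilon} w b^{-\epsilon}$.
\item If $\epsilon_j(u') = -\epsilon$, then $w = a^{\pm 1}$. Add an edge reading $w$ from $u^j$ to $u'^j$. The resulting $4$-cycle reads $w b^{-\epsilon} w^{-1} b^{-\epsilon}$.
\end{itemize}
Up to inversion and cyclic permutation, the first word is $bab^{-1}a$ or $bcb^{-1}c$, and the second is $aba^{-1}b$. Fill each $4$-cycle with a square. We have attached an annulus along $\gamma_j$.

\smallskip \emph{The roofs.} Let $\gamma_j^\ast$ be the simple closed grid curve obtained from $\gamma_j$ by moving each of its bumps from the right to the left. Its steps are those of $\gamma_j$, except that the horizontal steps of the bumps are reversed. The free boundary of the $j$-th annulus therefore reads the same word as the image of $\gamma_j^\ast$ under $z \mapsto -z$. This image bounds a disc $D_j$ tiled by grid squares. Glue a new copy of $D_j$ along the free boundary of the annulus.

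\smallskip Let $Y$ be the resulting complex. It is $P$ with a disc attached along each $\gamma_j$, so it has the required fundamental group. It remains to check conditions (2) and (3) of admissibility.

At a vertex of $P$, the half-edges labelled $a$ or $c$ are half-edges of the grid. There are at most two half-edges labelled $b$. If there are two, the vertex is a crossing, and they have opposite directions. At a vertex of $D_j$, there are half-edges of the grid and at most one half-edge labelled $b$. This gives (2).

A corner bounded by labels $a$ and $c$ is a corner of the grid, in $P$ or in some $D_j$. Every other corner involves an edge labelled $b$, and such an edge belongs to exactly one annulus. At each of its ends it bounds two corners, whose other half-edges are distinct. This gives (3).
\end{proof}

\section{Branch points in dimension three} \label{Sec:Branching}

\subsection{Setup} From now on $n = 3$. Put $\mu = \lambda_1 - \lambda_2$ and $\nu = \lambda_2 - \lambda_3$. In the chart $N^-F^0$, the point $(x,y,z)$ is the flag whose line is spanned by $(1,x,z)$ and whose plane also contains $(0,1,y)$. The two foliations are tangent to $\partial_y$ and to $\partial_x + y\partial_z$. The contact structure $\xi$ is the kernel of $\vartheta = dz - y\,dx$, and
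$$ v = -\mu x \partial_x - \nu y \partial_y - (\mu+\nu) z \partial_z .$$
The $2$-sphere $S$ has four special points: the two halves of the $x$-axis and the two halves of the $y$-axis.

The matrix $\iota = \diag(1,-1,1)$ commutes with the flow, so it acts on $\O$. In the chart it is $(x,y,z) \mapsto (-x,-y,z)$. It preserves $\vartheta$ and sends every special point to its opposite.

A contact $3$-manifold is orientable, so $X$ and $\O$ are orientable. Hence every transversal is an orientable surface.

\begin{definition} \label{Def:Attracting} A closed curve in a flag $3$-manifold is an \emph{attracting leaf} if, for some choice of the $\lambda_i$, it is the core $\{p\} \times S^1$ of an embedded copy of the suspension $U \times S^1$ of a disc $U \subset S$ centred at a special point $p$.
\end{definition}

\begin{definition} A \emph{branched transversal} is a surface with a map to $\O$ that is a local homeomorphism except at finitely many points. We require that each of these lie over a special point, and that near it the map be topologically $\zeta \mapsto \zeta^k$. We call $k$ the \emph{order} of the point. Unbranched points have order $1$.
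\end{definition}

\subsection{Tubes of order $k$} For a pair $\{p, -p\}$ of opposite special points, the set $Q'$ in the proof of Lemma \ref{Lem:Surgery} is an annulus. The complement of its belt circle consists of a punctured disc around $p$ and a punctured disc around $-p$.

Suppose that a branched transversal has two points of the same order $k$, one over $p$ and one over $-p$. Remove them, and glue in the connected $k$-fold cover of $Q'$. The result is again a branched transversal. Topologically we have added a tube, and \emph{there is no branching in the tube}. On each of its two sides there are $k$ possible gluings, which differ by deck transformations.

\subsection{Spheres with a single branch point} A branched covering of a sphere cannot have exactly one branch point. The non-Hausdorff surface $\O$ behaves differently.

\begin{proposition} \label{Prop:OnePoint} For every odd $k \ge 3$ and every special point $p$, there is a branched transversal $\Sigma_{k,p}$, homeomorphic to a sphere, with exactly one branch point. This point has order $k$ and lies over $p$.
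\end{proposition}

\begin{proof} We begin with $k = 3$. Apply parts (1) and (2) of Proposition \ref{Prop:Squares} to a single square with boundary $x_1x_2x_1^{-1}x_2$. We obtain four copies $S_0, \dots, S_3$ of $S$, joined cyclically by four tubes, and a circle that runs through them over an attaching circle $c$. In $S_i$ this circle is an arc $\delta_i$. It joins two special points $p_i$ and $q_i$, which lie on different axes, and it contains no other special point. The tubes join $q_i \in S_i$ to $p_{i+1} \in S_{i+1}$, with indices modulo $4$.

The two remaining special points of $S_0$, together with their images under $\iota$, exhaust the special points. So we may assume that $p \in S_0 \smallsetminus \{p_0, q_0\}$.

We now replace each sphere by a branched cover of it.
\begin{itemize}
\item For $i = 1, 2, 3$, let $S_i' \to S_i$ be the double cover branched over $p_i$ and $q_i$. Let $\delta_i'$ be one of the two lifts of $\delta_i$.
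\item Identify $S_0$ with the Riemann sphere so that $\delta_0 = [-2,2]$ and $p = \infty$. Let $S_0' \to S_0$ be the map $\zeta \mapsto 3\zeta - \zeta^3$. It has one point of order $2$ over each of $p_0$ and $q_0$, and one point of order $3$ over $p$. Put $\delta_0' = [-1,1]$.
\end{itemize}
For every $i$, the surface $S_i'$ is a sphere. The arc $\delta_i'$ maps homeomorphically onto $\delta_i$ and joins the two points of order $2$.

Join the $S_i'$ cyclically by four tubes of order $2$. In each tube, choose a lift of the arc in which $c$ crosses the annulus $Q'$. Then choose the gluings on the two sides so that this lift connects $\delta_i'$ to $\delta_{i+1}'$.

The result is a torus whose only branch point is the point of order $3$. The arcs $\delta_i'$ and the chosen lifts close up into a circle $c'$. It avoids the branch point and maps homeomorphically onto $c$. It is non-separating, since it crosses each tube once. The surgery of Lemma \ref{Lem:Surgery} is local near $c'$, and it turns the torus into the required sphere $\Sigma_{3,p}$.

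Now let $k \ge 5$ and argue by induction. A polynomial with derivative $\zeta^2(\zeta-1)^{k-3}$ has three critical points on the Riemann sphere, of orders $k$, $3$ and $k-2$. Its critical values are distinct, because the derivative has constant sign on $(0,1)$. Identify these values with $p$ and with two other special points $p', p''$, in this order. This gives a sphere branched over $S$. Join it to $\Sigma_{3,-p'}$ by a tube of order $3$, and to $\Sigma_{k-2,-p''}$ by a tube of order $k-2$. The result is a sphere in which only the point of order $k$ is still branched.
\end{proof}

\begin{remark} The parity condition is necessary. Over a branched transversal homeomorphic to a sphere, with one branch point of order $k$, the pull-back of $T\O$ has Euler number $2 + (k-1)$. Its sum with a trivial line bundle is a pull-back of $TX$, which is trivial. So this Euler number is even.
\end{remark}

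Given a branch point of odd order $k$ over $p$, we can join it to $\Sigma_{k,-p}$ by a tube of order $k$. Topologically this is a connected sum with a sphere. It removes the branch point and leaves the rest of the surface, with its map to $\O$, unchanged. We call this operation \emph{resolving} the branch point.

\begin{proof}[Proof of Theorem \ref{Thm:Branched}] Off the branch curves, pull back the flag structure by $\pi$. Near a branch curve, $M'$ is a solid torus $U_k \times S^1$, where $U_k \to U$ is the $k$-fold cover branched at the centre. Since $\pi$ is untwisted, the pulled-back structure is the suspension of the punctured disc $U_k \smallsetminus \{0\}$, with $a_l$ in place of $a_1$.

Resolve the centre of $U_k$. This gives an unbranched transversal $\Delta$, homeomorphic to a disc, that agrees with $U_k$ near the boundary. Replace $U_k \times S^1$ by the suspension $\Delta \times S^1$, formed with $a_l$. The two solid tori have the same meridian, so the new manifold is diffeomorphic to $M'$. The fundamental group of $M'$ is generated by loops outside the solid tori, where the structure is the pulled-back one. Hence the holonomy is $\rho \circ \pi_\ast$.
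\end{proof}

\section{Overtwisted structures} \label{Sec:Overtwisted}

\subsection{The dividing set} The flow preserves $\xi$. So the condition $v \in \xi$ defines a subset of $\O$, and its preimage in a transversal $\Sigma$ is the dividing set of any section of $\Sigma \times S^1 \to \Sigma$. We call this preimage the dividing set of $\Sigma$.

In the chart above,
$$ \vartheta(v) = \mu xy - (\mu+\nu) z .$$
The dividing set of $S$ is therefore a single circle through the four special points.

We also need coordinates near a special point.
\begin{itemize}
\item On $\{x > 0\}$, write $(x,y,z) = a_t(1, y_0, z_0)$, and put $Z = z_0$ and $W = \mu y_0 - (\mu+\nu)z_0$.
\item On $\{y > 0\}$, write $(x,y,z) = a_t(x_0, 1, z_0)$, and put $Z = z_0 - x_0$ and $W = \mu x_0 - (\mu+\nu)z_0$.
\end{itemize}
In both cases $(Z, W)$ are coordinates on $\O$ centred at the special point, and
\begin{equation} \label{Eq:NormalForm}
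v = \partial_t, \qquad \vartheta = e^{-(\mu+\nu)t}\,(dZ + W\,dt).
\end{equation}
Applying $\iota$ gives such coordinates at the other two special points.

\begin{proposition} \label{Prop:Sphere} For every special point $q$, there is a transversal homeomorphic to a sphere that has disconnected dividing set and contains a point over $q$.
\end{proposition}

\begin{proof} Let $p$ be a special point other than $\pm q$. Let $S' \to S$ be the cyclic triple cover branched over $p$ and $-p$. The involution $\iota$ lifts to a homeomorphism $\iota'$ of $S'$ that exchanges the two branch points.

Remove from $S'$ two small round discs around the branch points, exchanged by $\iota'$. What remains is an annulus $A$, which contains points over $q$. Its dividing set consists of six arcs running from one boundary circle to the other.

Resolve the first branch point. This fills one boundary circle of $A$ with a disc $\Delta$. Fill the other with the disc $\Delta'$ obtained from $\Delta$ by composing its map to $\O$ with $\iota$ and its gluing map with $\iota'$. We get a transversal $\Sigma = \Delta \cup A \cup \Delta'$ homeomorphic to a sphere.

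If the dividing set of $\Delta$ contains a closed curve, then the dividing set of $\Sigma$ is disconnected and we are done. Suppose from now on that it consists of three arcs. They cut $\Delta$ into four discs.

Since $\Sigma$ is a sphere, $\xi$ is coorientable along it. Choose the coorientation given by $\vartheta$ over $A$. As $\iota$ preserves $\vartheta$, the identification $\Delta \simeq \Delta'$ preserves the signs of the regions. Each of $A_+$ and $A_-$ consists of three rectangles, glued to $\Delta \cup \Delta'$ along six arcs in total. Hence
$$ \chi(\Sigma_\pm) = 2\chi(\Delta_\pm) - 3 .$$

The bundle $\xi$ is the sum of the tangent lines to the two foliations, so it is trivial over a sphere. By (G1), $\chi(\Delta_+) = \chi(\Delta_-)$. So $\Delta$ has two regions of each sign. This excludes the configuration in which the three arcs cut off three separate half-discs. The three arcs of $\Delta$ are therefore parallel, and so are those of $\Delta'$.

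There are exactly three ways to pair six cyclically ordered points by three parallel arcs. The rotation of order $3$ permutes these three pairings transitively. We may reglue $\Delta'$ to $A$ by any deck transformation of $A$, and the result is still a transversal. For one of the three gluings, $\Delta$ and $\Delta'$ induce the same pairing of the six arcs of $A$. The dividing set then has three components.
\end{proof}

\subsection{The twist}

\begin{proof}[Proof of Theorem \ref{Thm:Lutz}] Let $U \times S^1$ be a neighbourhood of $L$ as in Definition \ref{Def:Attracting}, with $U$ centred at $p$. We may shrink $U$ as much as we like.

Take the sphere of Proposition \ref{Prop:Sphere} with $q = -p$, and join it to $U$ by a tube of order $1$. We obtain a transversal $U'$, homeomorphic to a disc, that contains $U \smallsetminus \{p\}$. Some component of the dividing set of the sphere misses the one point that was removed. So the dividing set of $U'$ contains a closed curve disjoint from $U \smallsetminus \{p\}$.

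Replace $U \times S^1$ by $U' \times S^1$. As in the proof of Theorem \ref{Thm:Branched}, this changes neither the manifold nor the holonomy.

It remains to apply (G2), and for this we need a disc with Legendrian boundary. In the coordinates \eqref{Eq:NormalForm}, for small $\eta > 0$, consider the closed curve
$$ Z = \eta\left(\cos s - \tfrac{2}{3}\cos^3 s\right), \qquad W = \eta \sin s, \qquad t = -\tfrac{1}{2}\sin 2s .$$
Along it $dZ = \eta \sin s \cos 2s \, ds = -W\,dt$, so it is Legendrian.

Its projection to the $(Z,W)$-plane is a smooth simple closed curve around the origin. Indeed, $Z$ has the sign of $\cos s$, and $dZ \neq 0$ at the two points where $dW = 0$. This projection lies in $U \smallsetminus \{p\}$. In $U'$ it bounds a disc $D$ that contains the closed dividing curve found above.

Extend the Legendrian curve to a section of $U' \times S^1 \to U'$ over $D$. This is possible because $t$ returns to its initial value. The image is an embedded disc with Legendrian boundary, transverse to the contact vector field $v$. Its dividing set contains a closed curve. The contact structure is coorientable near this disc, so by (G2) it is overtwisted.
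\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Examples}] By Theorem \ref{Thm:Lutz}, it is enough to find in each case a flag structure with an attracting leaf.

(1) For $g = 0$, take the suspension of $S$. For $g \ge 1$, take $g$ copies of $S$. In each copy, join the two special points of the $x$-axis by a tube, which gives a torus. Then join these tori in a chain by tubes at special points of the $y$-axis. The result is a transversal of genus $g$ with two unused special points. Each of them gives an attracting leaf in the suspension.

(2) The projectivized tangent bundle of a real projective surface has a natural flag structure. We use a surface obtained by grafting, as in \cite{SullivanThurston, Goldman90}.

Regard a hyperbolic surface of genus $g$ as a projective surface, and choose a simple closed geodesic on it. Up to conjugation, the geodesic has holonomy $a_1 = \diag(e^\ell, 1, e^{-\ell})$ with $\ell > 0$. We may also assume that it develops onto the positive $z$-axis of the affine plane $\{[1:x:z]\}$.

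The torus $(\R^2 \smallsetminus \{0\})/\langle a_1 \rangle$ contains a closed geodesic with the same developing image and the same holonomy. Cut both surfaces along these geodesics, and glue the resulting annulus into the hyperbolic surface. The new projective surface has genus $g$ and contains the annulus $\{x > 0\}/\langle a_1 \rangle$. In its projectivized tangent bundle, the tangent lift of the positive $x$-axis is an attracting leaf.
\end{proof}

\end{document}
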